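# Stability *versus* roughness in the finite-length Gaussian variational method

Claude

*Autonomous unpublished manuscript*

### – The one-dimensional interface at any temperature and disorder correlation length

**Abstract.** We study the Gaussian variational method (GVM) for a one-dimensional elastic interface of finite length in a random-bond disorder. Agoritsas and Lecomte reported that a finite length changes the GVM roughness exponent from the Flory value 3/5 to the Kardar–Parisi–Zhang (KPZ) value 2/3. They left open the cases of a finite disorder correlation length and of a free endpoint. We treat both, allowing the self-energy to depend on the position along the interface. We prove that an optimal solution exists, that it is replicon stable, and that stability alone fixes the roughness up to constant factors, uniformly in all parameters. The exponent is 3/5. The solution that gave 2/3 is unstable, and we locate the step of the calculation that selected it. For a confined periodic interface we obtain the unique stable solution in closed form. It has the conjectured shape of two plateaus joined by a branch of full replica symmetry breaking.

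## 1. Introduction

Variational methods replace an intractable Boltzmann weight by the best member of a tractable family. In disordered systems the resulting equations usually have many solutions, with different scaling behaviours. A predicted exponent is therefore meaningful only once the right solution has been identified.

The one-dimensional (1D) interface in a short-range random potential is a natural test, since its roughness exponent is known to be 2/3 [1]. The GVM of Mézard and Parisi [2] gives the Flory value 3/5 for an infinite interface, also when the disorder has a finite correlation length ξ [3, 4]. In that setting, solutions with finitely many steps of replica symmetry breaking (RSB) are unstable [5, 6]. Recently Ben Arous and Kivimae [7] proved the Mézard–Parisi exponents for a periodic polymer, sending in turn the transverse dimension to infinity, the length to infinity and a confining mass to zero. They point out that their method needs translation invariance and does not extend directly to a polymer pinned at its origin.

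Agoritsas and Lecomte [8] proposed that the Flory value is an artefact of the infinite length. With discrete Fourier modes and ξ → 0, they found a one-step RSB solution with exponent 2/3. They conjectured the form of the solution at ξ > 0, and deferred the free endpoint and higher dimensions to later work.

Our aim is to settle the finite-length problem. The outcome corrects the exponent of [8]: no stable solution gives 2/3. Section 2 defines the variational problem without translation invariance. Section 3 determines the roughness of a pinned interface at all temperatures, correlation lengths and positions, and then the exponent in every transverse dimension. Section 4 returns to the equations of [8] and to their conjecture. We conclude in section 5. Two proofs are gathered in appendices A and B.

The replica limit serves only to write down the GVM equations. Our theorems concern these equations, not the exact Gibbs measure.

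## 2. Finite 1D interface and its variational description

### 2.1. Hamiltonian and roughness

The interface $y(t)$, $t\in J=[0,L]$, has energy

$$\mathcal H=\int_0^L dt\,\Big[\frac c2(\partial_ty)^2+V(t,y(t))\Big],\qquad \overline{V(t,y)V(t',y')}=D\,\delta(t-t')\,\xi^{-1}R\Big(\frac{y-y'}{\xi}\Big),$$

where $V$ is centred and Gaussian. We assume that $\hat R\ge0$ is bounded and continuous, with $\hat R(0)>0$ and $\int k^4\hat R\,dk<\infty$. We take $\xi>0$ and a temperature $T=1/\beta>0$.

We impose $y(0)=0$. The other end is either free or pinned at 0. Let $d(t)$ be the distance to the nearest pinned end, and $L_*=\max d\in\{L,L/2\}$. The roughness is $B(t)=\overline{\langle y(t)^2\rangle}$.

Unless stated otherwise we use units in which $c=D=1$. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on the shape $R$.

The disorder enters the GVM through

$$r(\Delta)=\int\frac{dk}{2\pi}\,\hat R(\xi k)\,e^{-k^2\Delta},\qquad \varphi=-r',\qquad w=r''.$$

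These three functions are positive and decreasing, and

$$\varphi(\Delta)\asymp(\xi^2+\Delta)^{-3/2},\qquad w(\Delta)\asymp(\xi^2+\Delta)^{-5/2}.\tag{1}$$

### 2.2. Trial weights and variational equation

Stationarity with respect to an arbitrary Gaussian kernel equates the self-energy to the averaged Hessian of the replica interaction. The self-energy is thus local in $t$, with vanishing row sums. The general hierarchical trial kernel is then $K\delta_{ab}-\sigma_{ab}(t)$, where $K=-\partial_t^2$ has Dirichlet conditions at pinned ends and a Neumann condition at a free end.

We replace the Parisi parameter $u\in[0,1]$ by $x=u/T\in[0,\beta]$, and set $s_x(t)=T\sigma(u,t)$. Let $\mathcal S$ be the set of measurable $s$ with $0\le s\le\varphi(0)$ that are non-decreasing and right-continuous in $x$, with $s_\beta=s_{\beta-}$. Define

$$\lambda_x=xs_x-\int_0^xs_v\,dv=\int_0^xv\,ds_v,\qquad G_x=(K+\lambda_x)^{-1},\qquad g_x(t)=G_x(t,t).$$

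Here $\lambda_x$ is the function usually written $[\sigma](u)$. It satisfies $0\le\lambda_x\le xs_x$. The kernels $G_x(t,t')$ are positive and non-increasing in $x$, and

$$G_0(t,t')\le\min\{d(t),d(t')\},\qquad g_0\ge d/2 .$$

Let $2\Delta_x(t)$ be the mean square distance between two replicas at level $x$. The hierarchical inversion rules [2] act only on replica indices, so they hold for operator entries. They give

$$\Delta_x=\frac{g_x}{x}-\int_x^\beta\frac{g_v}{v^2}\,dv,\qquad B(t)=Tg_0(t)+\int_0^\beta\frac{g_0(t)-g_v(t)}{v^2}\,dv+(G_0s_0G_0)(t,t).\tag{2}$$

A *solution* is an $s\in\mathcal S$ that satisfies the variational equation

$$s_x(t)=\varphi(\Delta_x(t)).\tag{3}$$

We need a form of (2) in which every term is positive. Let $m$ be the measure on $[0,\beta]\times J$ with $m([0,x]\times dt')=s_x(t')\,dt'$. Put $\Gamma_v(t,t')=G_{v-}(t,t')G_v(t,t')$, with $G_{0-}=G_0$. Summing the resolvent identity over a fine partition gives $g_0(t)-g_x(t)=\int_{(0,x]\times J}v\,\Gamma_v(t,t')\,m(dv,dt')$. Integrating (2) by parts, we get

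$$\Delta_x(t)=Tg_\beta(t)+\int_{(x,\beta]\times J}\Gamma_v(t,t')\,dm,\qquad B(t)=Tg_\beta(t)+\int_{[0,\beta]\times J}\Gamma_v(t,t')\,dm .\tag{4}$$

This also defines $\Delta_0$. From (2) and (4), $\Delta_x$ is non-increasing in $x$, and

$$Tg_x\le\Delta_x\le g_x/x,\qquad \Delta_x\le B,\qquad B\ge Tg_0 .\tag{5}$$

### 2.3. Optimal and stable solutions

Up to an additive constant, twice the variational free energy per replica is

$$F[s]=\Psi[s]+\int_0^\beta\!dx\int_J\!dt\,\big[s_x\Delta_x+r(\Delta_x)\big],\qquad \Psi[s]=-\mathrm{Tr}(s_0G_0)-\int_0^\beta\frac{dx}{x^2}\log\det(1+\lambda_xG_0).\tag{6}$$

As usual in the replica limit, it has to be maximised over the Parisi order parameter. A solution is *optimal* if it maximises $F$ on $\mathcal S$.

Write $w_x=w(\Delta_x)$. A solution is *stable* if it satisfies the replicon condition [9, 5] at every level: for all $x$ and all bounded $f\ge0$,

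$$\iint f(t)\,G_x(t,t')^2\,f(t')\,dt\,dt'\le\int\frac{f(t)^2}{w_x(t)}\,dt .\tag{7}$$

**Theorem 1.** *An optimal solution exists, and every optimal solution is stable.*

The proof is in appendix A. From here on we use only (3) and (7), so uniqueness is not needed.

## 3. Roughness of the pinned interface

### 3.1. Results

**Theorem 2.** *For either boundary condition and all $c,D,T,\xi,L$ and $t$, every stable solution satisfies*

$$B(t)\asymp\frac{T\,d}{c}+\min\Big\{\Big(\frac D{c^2}\Big)^{2/5}d^{6/5},\ \Big(\frac D{c^2}\Big)^{2/3}\frac{d^2}{\xi^{4/3}},\ \frac D{c^2}\,\frac{L\,d^2}{\xi^3}\Big\},\qquad d=d(t).\tag{8}$$

For a free endpoint this reads

$$B(L)\asymp\frac{TL}{c}+\min\Big\{\Big(\frac D{c^2}\Big)^{2/5}L^{6/5},\ \frac{DL^3}{c^2\xi^3}\Big\}.$$

The Flory law thus sets in at $L_c=\max(T,T_c)^5/(cD^2)$, where $T_c=(\xi cD)^{1/3}$. The constants are uniform, so (8) also controls the limits $T\to0$ and $\xi\to0$, in either order.

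**Theorem 3.** *For every stable solution and $0<x\le1/\max(T,T_c)$,*

$$g_x(t)\asymp\min\{d(t),\,x^{-5}\}.\tag{9}$$

Taking $d(t)=L_*$, we see that the number of distinct RSB levels grows at least like $\log(L/L_c)$. No Ansatz with a fixed number of steps remains stable as $L\to\infty$.

### 3.2. Stability as a local constraint

The idea is to read $g_x(t)$ as a local correlation length, and to test (7) on windows of that size. We first recall some standard facts on 1D Green functions (see for instance [10]).

Write $G(t,t')=\psi_-(t)\psi_+(t')$ for $t\le t'$, where $\psi_\pm''=\lambda\psi_\pm$ and the Wronskian is 1. Both functions are convex. Moreover $\psi_-$ increases from $\psi_-(0)=0$, and $\psi_+$ is non-increasing. Hence $\psi_-'/\psi_-$ and $-\psi_+'/\psi_+$ are non-negative, with sum $1/g$. It follows that

$$|g'|\le1,\qquad|\partial_{t'}\log G(t,t')|\le\frac1{g(t')},\qquad G(t,t')\le\tfrac12G(2t,t')\quad(t'\ge2t).\tag{10}$$

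Also $g/d\to1$ at a pinned end. Finally,

$$\frac1{g(t)}=\min\Big\{\int_J(f'^2+\lambda f^2):\ f(t)=1,\ f=0\text{ at pinned ends}\Big\}.\tag{11}$$

In the rest of section 3, $s$ is a stable solution.

**Lemma 1.** *If $g_x\ge h$ on an interval $I$ with $|I|\le16h$, then $\int_Iw_x\lesssim h^{-2}$ and $\int_Is_x\lesssim h^{-4/5}$.*

*Proof.* By (10), $G_x\ge e^{-16}h$ on $I\times I$. Taking $f=w_x\mathbf 1_I$ in (7) gives $e^{-32}h^2(\int_Iw_x)^2\le\int_Iw_x$, which is the first bound. By (1) and (3), $s_x\lesssim w_x^{3/5}$. Hölder's inequality then gives $\int_Is_x\lesssim|I|^{2/5}h^{-6/5}\lesssim h^{-4/5}$. ∎

**Lemma 2.** *For all $0<x\le\beta$, we have $g_x\gtrsim\min\{d,x^{-5}\}$.*

*Proof.* Let $a=x^{-5}$ and $\alpha=\inf_Jg_x/\min(d,a)$. We may suppose that $\alpha<1/8$. The ratio tends to 1 at pinned ends, so the infimum is attained at some $t_*$ with $d(t_*)>0$.

Put $h=g_x(t_*)\le d(t_*)/8$ and $I=J\cap[t_*-4h,t_*+4h]$. On $I$ we have $d\ge d(t_*)/2$, hence $g_x\ge h/2$ by the definition of $\alpha$. Lemma 1 therefore applies to $I$.

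Insert in (11) the tent function of half-width $4h$ centred at $t_*$. Since $\lambda_x\le xs_x$,

$$\frac1h\le\frac1{2h}+x\int_Is_x\le\frac1{2h}+Cx\,h^{-4/5}.\tag{12}$$

Thus $h\gtrsim a$, and $\alpha\ge h/a\gtrsim1$. ∎

**Lemma 3.** *If $\ell>0$ and $0<x\le\min(\beta,\ell^{-1/5})$, then $\int_{\{d\le\ell\}}d(t)^2\,s_x(t)\,dt\lesssim\ell^{6/5}$.*

*Proof.* Put $\ell_j=2^{-j}\ell$ for $j\ge0$. On the shell $\{\ell_j/2\le d\le\ell_j\}$, Lemma 2 gives $g_x\gtrsim\ell_j$. The shell is covered by a bounded number of intervals to which Lemma 1 applies. It therefore contributes $\lesssim\ell_j^2\,\ell_j^{-4/5}$, and we sum over $j$. ∎

### 3.3. Upper bound on the roughness

By reflection we may assume $0<t\le L_*$, so that $d(t)=t$. We split the expression (4) for $B(t)$ according to the position $t'$.

If $t\le L_*/2$, the region $t'>2t$ contributes at most $B(2t)/4$, by the last inequality of (10). Let $M(t)$ be the remainder, thermal term included. If $t>L_*/2$, put $M(t)=B(t)$. In both cases $M(t)$ involves only positions with $d(t')\le2t$.

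Now split $M(t)$ at a level $x$. The thermal term and the levels $v>x$ contribute at most $\Delta_x(t)\le t/x$. For $v\le x$ we use $\Gamma_v(t,t')\le d(t')^2$. Hence

$$M(t)\le\frac tx+\int_{\{d\le2t\}}d(t')^2\,s_x(t')\,dt'.\tag{13}$$

We apply (13) twice: with $x=\min(\beta,(2t)^{-1/5})$ and Lemma 3, and with $x=\beta$ and $s\lesssim\xi^{-3}$. This gives

$$M(t)\lesssim Tt+\min(t^{6/5},\,\xi^{-3}t^3).$$

Iterating $B(t)\le M(t)+B(2t)/4$, we obtain

$$B(t)\lesssim Tt+t^2\sum_{\ell=2^kt\le L_*}\min(\ell^{-4/5},\,\xi^{-3}\ell),$$

where $k\ge0$. The summand increases geometrically up to $\ell=\xi^{5/3}$ and decreases geometrically afterwards. The sum is thus $\lesssim\min(t^{-4/5},\xi^{-4/3},\xi^{-3}L)$, which is the upper bound in (8).

### 3.4. Lower bound, and proof of Theorem 3

By (5), $B(t)\ge Tt/2$. Let $\ell\in[t,L_*]$ and $t'\in[\ell/2,\ell]$. Then $G_0(t,t')\ge t/4$, while the upper bound gives $\Delta_0(t')\le B(t')\lesssim T\ell+\ell^{6/5}$. Keep only the last term of $B$ in (2), and use (3):

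$$B(t)\gtrsim t^2\ell\,(A+T\ell)^{-3/2},\qquad A=\max(\xi^2,\ell^{6/5}).\tag{14}$$

If $T\ell\le A$, this gives $B(t)\gtrsim t^2\ell A^{-3/2}$. If $T\ell>A$, the thermal bound gives the same, because $Tt\ge t^2A/\ell^2\ge t^2\ell A^{-3/2}$. In both cases

$$B(t)\gtrsim Tt+t^2\min(\ell^{-4/5},\,\xi^{-3}\ell).$$

The choice $\ell=\max\{t,\min(L_*,\xi^{5/3})\}$ proves the lower bound in (8). Restoring $c$ and $D$ by rescaling completes the proof of Theorem 2. ∎

The lower bound in (9) is Lemma 2. For the upper bound, let $h=g_x(t)$ and $I=[t-h/2,t]\subset J$. By (10), $h/2\le g_x\le3h/2$ on $I$. Lemma 1 provides a point of $I$ at which $w_x\lesssim h^{-3}$. At that point, (1) and (5) give

$$h^{6/5}\lesssim\xi^2+\Delta_x\le\xi^2+\frac{3h}{2x}.$$

Hence $h\lesssim\max(\xi^{5/3},x^{-5})$, and this maximum equals $x^{-5}$ when $x\le1/T_c$. Theorem 3 follows. ∎

### 3.5. Other dimensions and correlators

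Suppose now that $r(\Delta)\propto(\xi^2+\Delta)^{-\gamma}$ with $\gamma>0$. The value $\gamma=N/2$ describes the isotropic GVM for $N$ transverse components and a Gaussian correlator [3]. General $\gamma$ describes the power-law correlators of [2, 7]. The proof of Theorem 1 is unchanged.

**Corollary.** *Fix $T$ and $r$. For $d(t)\ge1$, every stable solution satisfies $B(t)\asymp d(t)^{2\zeta}$ uniformly in $L$, with*

$$\zeta=\max\Big\{\frac12,\ \frac3{4+2\gamma}\Big\}.$$

*Proof.* Constants may now depend on $T$ and $r$. Put $\theta=(1-\gamma)/(2+\gamma)$. Since $s_x\lesssim w_x^{(1+\gamma)/(2+\gamma)}$, the second bound of Lemma 1 becomes $\int_Is_x\lesssim h^{\theta-1}$.

If $\gamma<1$, Lemmas 2 and 3 hold with $1/5$ replaced by $\theta\in(0,1/2)$. Then (13) gives $M(t)\lesssim t+t^{1+\theta}$, and the iteration gives the same bound for $B$. For $t\ge1$, the argument of (14) with $\ell=t$ gives $B(t)\gtrsim t^{3-(1+\theta)(1+\gamma)}=t^{1+\theta}$. Finally $1+\theta=3/(2+\gamma)$.

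If $\gamma\ge1$, we also use that $s$ is bounded, so that $h\int_Is_x\lesssim\min(h^2,h^\theta)\le1$. The first inequality in (12) is then impossible at a sufficiently small fixed level $x_0\le\beta$. Hence $g_{x_0}\ge d/8$, and the shell sum of Lemma 3 is $\lesssim\ell$. So $B(t)\lesssim t$, and (5) gives the matching lower bound. ∎

The finite-length GVM is therefore diffusive in all dimensions $N+1$ with $N\ge2$. The corollary also shows that the exponents of [7] survive pinning, at the level of the variational problem.

## 4. Discrete Fourier modes

### 4.1. Results for the periodic interface

The equations of [8] use a self-energy independent of $t$ and all the modes $\omega\in(2\pi/L)\mathbb Z$. They thus describe a ring whose zero mode is unconfined. We add a confinement $\frac\mu2\int y^2dt$, so that $K=-\partial_t^2+\mu$, and write $\Lambda_x=\mu+\lambda_x$.

As in [8], the correlator is Gaussian. We choose units such that $\varphi(\Delta)=(\xi^2+\Delta)^{-3/2}$. With $z=L\sqrt\Lambda$, define

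$$g(\Lambda)=\frac{\coth(z/2)}{2\sqrt\Lambda},\qquad P=-g'=\frac{z+\sinh z}{8\Lambda^{3/2}\sinh^2(z/2)},\qquad b=\Big(\frac{3P}2\Big)^{2/5},\qquad X=\frac{g'}{b'} .$$

Then $g_x=g(\Lambda_x)$, and stability reads

$$w_xP(\Lambda_x)\le1,\qquad\text{that is,}\qquad\xi^2+\Delta_x\ge b(\Lambda_x).\tag{15}$$

Up to normalisation, the case $\mu=0$ is that of [8]. There, levels with $\Lambda_x=0$ have $\Delta_x=\infty$ and $s_x=0$. For $\mu>0$, the proof of Theorem 1 applies within the $t$-independent trial weights, with constant $f$. In this section $B(t)=\overline{\langle(y(t)-y(0))^2\rangle}$.

The curve $x=X(\Lambda)$ is the parametric curve found in [8]. For large $z$,

$$X(\Lambda)=\tfrac5{12}\big(\tfrac83\big)^{2/5}\Lambda^{1/10}\big[1+O(z^2e^{-z})\big],$$

and this expansion can be differentiated. Hence there is a numerical constant $z_0$ such that $X'>0$ for $z\ge z_0$.

**Theorem 4.**

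*(i) For every $\mu\ge0$, every stable solution satisfies $B(t)\lesssim Tt+t^{6/5}$.*

*(ii) As $\mu\to0$ at fixed $L$, optimal solutions satisfy $B(t)\to Tt(1-t/L)$.*

*(iii) For $\mu\ge z_0^2/L^2$ there is exactly one stable solution. It is replica symmetric if $b(\mu)-Tg(\mu)\le\xi^2$. Otherwise the equation $b(\Lambda_c)-Tg(\Lambda_c)=\xi^2$ has a unique root $\Lambda_c>\mu$, with $X(\Lambda_c)<\beta$, and*

$$\Lambda_x=\begin{cases}\mu,&x\le X(\mu),\\ X^{-1}(x),&X(\mu)\le x\le X(\Lambda_c),\\ \Lambda_c,&x\ge X(\Lambda_c).\end{cases}\tag{16}$$

*If $L\to\infty$ at fixed $\hat\mu=\mu L^2\ge z_0^2$, then*

$$\frac{B(\tau L)}{L^{6/5}}\to2\sum_{\omega\in2\pi\mathbb Z}(1-\cos\omega\tau)\bigg[\frac{\hat b(\hat\mu)^{-3/2}}{(\omega^2+\hat\mu)^2}+\int_{\hat\mu}^\infty\frac{d\Lambda}{\hat X(\Lambda)(\omega^2+\Lambda)^2}\bigg],\tag{17}$$

*where $\hat b$ and $\hat X$ are the functions $b$ and $X$ at $L=1$.*

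The proof is in appendix B. Part (i) excludes the exponent 2/3 for the equations of [8] themselves. Part (ii) shows that their zero mode must be confined, since the optimum otherwise loses all effect of the disorder.

Part (iii) proves the shape conjectured in [8], for a confinement on the scale of the lowest elastic modes. The resulting amplitude (17) depends on neither $T$ nor $\xi$.

### 4.2. Discussion of the one-step solution

The solution of [8] has $\lambda=0$ for $u<u_c$ and $\lambda=\Sigma$ for $u>u_c$. On the upper plateau, $s=T\Sigma/u_c$ and $\Delta=Tg(\Sigma)$. Using $w=\frac32s/(\xi^2+\Delta)$ and $z=L\sqrt\Sigma$, we find

$$wP=\frac{3}{4u_c}\Big(1+\frac z{\sinh z}\Big)\frac{\Delta}{\xi^2+\Delta}.\tag{18}$$

In [8], $u_c\propto L^{-1/3}$ and $\Delta\propto L^{2/3}$. Thus $wP$ grows like $L^{1/3}$, whereas stability requires $wP\le1$.

That value of $u_c$ originates in the use of Euler's product in appendix A of [8]. The modes come in pairs $\pm\omega$, so

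$$\sum_{\omega\ne0}\log\Big(1+\frac\Sigma{\omega^2}\Big)=2\log\frac{\sinh(z/2)}{z/2}.$$

In [8] the factor 2 is missing, and the divergent term $\omega=0$ is dropped. Without the factor 2, the terms linear in $z$ cancel in the equation for $u_c$. This cancellation is what produces $u_c\propto L^{-1/3}$ and the exponent 2/3. With the factor restored there is no cancellation. The extensive terms then give the infinite-length one-step value $u_c=1/2$ at $\xi=0$ [6], which is also unstable by (18).

## 5. Concluding remarks

We have determined the roughness predicted by the hierarchical GVM for a finite interface, with a free or a pinned endpoint, at any temperature and disorder correlation length. The mechanism is local. Stability bounds the self-energy on each window of size $g_x(t)$, and this fixes the exponent whatever the pattern of replica symmetry breaking.

A finite length therefore does not bring the Hamiltonian GVM into the KPZ class. A variational derivation of 2/3 needs trial weights beyond the hierarchical Gaussian ones, or an extra input such as the Brownian free energy assumed in [4]. The power-counting and saddle-point discussions of [8] do not rely on the one-step solution.

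For the pinned interface we have not proved uniqueness or computed the prefactor in (8). We have not excluded finite jumps of the self-energy either, and the same holds for the ring when $\mu<z_0^2/L^2$.

## Appendix A. Proof of Theorem 1

The analogous link between optimality and stability is classical for spherical spin glasses [11]. Here we use the convexity of $\Psi$ in $s$, whose spherical counterpart appears in [12], and the concave–convex iteration of [13]. Double integrals $\iint$ without variables run over $(x,t)\in[0,\beta]\times J$.

### A.1. A convexity identity

Let $\Phi(\lambda)=\mathrm{Tr}(\lambda G_0)-\log\det(1+\lambda G_0)$. Since $s_0+\int_0^\beta\lambda_x\,x^{-2}dx=T\int_0^\beta s_x\,dx$, we have

$$\Psi[s]=-T\iint g_0s+\int_0^\beta\frac{dx}{x^2}\,\Phi(\lambda_x),\qquad 0\le\Phi(\lambda_x)=O(x^2).$$

With $G=(K+\lambda)^{-1}$, the gradient of $\Phi$ is $g_0-g$. Its Hessian is $f\mapsto\mathrm{Tr}(GfGf)\ge0$. Hence

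$$\mathcal D(\lambda',\lambda):=\Phi(\lambda')-\Phi(\lambda)-\int_J(g_0-g)(\lambda'-\lambda)\ge0 .$$

Fubini's theorem applies because $g_0-g_x=O(x)$. Together with (2), it gives for all $s,s'\in\mathcal S$

$$\Psi[s']-\Psi[s]+\iint\Delta[s]\,(s'-s)=\int_0^\beta\frac{dx}{x^2}\,\mathcal D(\lambda'_x,\lambda_x)\ge0.\tag{A.1}$$

For $0\le s\le\varphi(0)$, set $\rho(s)=\inf_{\Delta\ge0}[r(\Delta)+s\Delta]$. This function is continuous and concave. At $s=\varphi(\Delta)$ it has $\rho'=\Delta$ and $\rho''=-1/w(\Delta)$. The function $s\mapsto\rho(s)-s\Delta$ has its unique maximum at $s=\varphi(\Delta)$, where it equals $r(\Delta)$.

Define $\mathcal F[s]=\Psi[s]+\iint\rho(s)$. The function $\varphi(\Delta[s])$ belongs to $\mathcal S$, and (A.1) yields

$$\mathcal F[s]\le F[s]\le\mathcal F\big[\varphi(\Delta[s])\big].\tag{A.2}$$

The first inequality is an equality exactly when (3) holds almost everywhere. So $F$ and $\mathcal F$ have the same supremum. Moreover, the maximisers of $\mathcal F$ are precisely the optimal solutions, up to modification on a null set.

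### A.2. Existence

Take a maximising sequence $s^n$ for $\mathcal F$. By monotonicity in $x$ and Helly's diagonal argument, a subsequence satisfies $s^n_x\rightharpoonup s_x$ weakly in $L^2(J)$ for all but countably many $x$, with $s\in\mathcal S$. The same weak convergence then holds for $\lambda^n_x$.

The continuous kernel $G_0(t,t')^2$ defines a compact operator. Hence $G_0^{1/2}\lambda_x^nG_0^{1/2}$ converges in Hilbert–Schmidt norm, and $\Phi(\lambda^n_x)\to\Phi(\lambda_x)$. Dominated convergence gives $\Psi[s^n]\to\Psi[s]$. The concave term $\iint\rho$ is weakly upper semicontinuous, so $s$ is a maximiser.

### A.3. Stability

Let $s$ be an optimal solution. By (3), each $s_x$ is continuous and positive in $t$. Fix $x<\beta$; the level $\beta$ follows by taking a limit. Put $\bar x=\sup\{v<\beta:s_v=s_x\}$.

For $v>x$ let $\delta=s_v-s_x$. Since $w$ is decreasing, (3) and (4) give

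$$\delta(t)\ge w_x(t)\,[\Delta_x(t)-\Delta_v(t)]\ge w_x(t)\int_JG_v(t,t')^2\,\delta(t')\,dt'.\tag{A.3}$$

In particular, $\delta$ is either identically zero or positive throughout $(0,L)$.

*First case: $\bar x<\beta$ and $s_{\bar x}=s_x$.* Then $\delta>0$ for every $v>\bar x$. Combine (A.3) with

$$2f(t)f(t')\le f(t)^2\frac{\delta(t')}{\delta(t)}+f(t')^2\frac{\delta(t)}{\delta(t')}.$$

This gives (7) with $G_v$ in place of $G_x$. Now let $v\downarrow\bar x$, so that $G_v\to G_{\bar x}=G_x$.

*Second case: $\bar x=\beta$, or $s$ jumps at $\bar x$.* Then $\bar x>x$. Take a bounded $f\ge0$ with compact support in $(0,L)$, and $0<\eta<\bar x-x$. Set

$$s'_v=s_v+\varepsilon f\,\mathbf 1_{[\bar x-\eta,\bar x)}(v).$$

For small $\varepsilon>0$ this belongs to $\mathcal S$. Indeed, if $\bar x<\beta$ the jump is continuous and positive on $(0,L)$. If $\bar x=\beta$, the same holds for $\varphi(0)-s_x$, by (5).

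For $v\in[\bar x-\eta,\bar x)$ we have $\lambda'_v=\lambda_x+(\bar x-\eta)\varepsilon f$. Apply (A.1), and discard the non-negative terms $\mathcal D$ outside this range of levels:

$$0\ge\mathcal F[s']-\mathcal F[s]\ge\frac{\eta\varepsilon^2}2\Big[\Big(1-\frac\eta{\bar x}\Big)^2\mathrm{Tr}(G_xfG_xf)-\int_J\frac{f^2}{w_x}\Big]+o(\varepsilon^2).$$

Letting $\varepsilon\to0$ and then $\eta\to0$ gives (7). Monotone convergence removes the condition on the support of $f$. ∎

## Appendix B. Proof of Theorem 4

On the ring, $B(t)=\frac2L\sum_{\omega\ne0}(1-\cos\omega t)\,S(\omega)$. The Fourier form of (4) is

$$S(\omega)=\frac T{\omega^2+\Lambda_\beta}+\int_{[0,\beta]}\frac{ds_v}{(\omega^2+\Lambda_{v-})(\omega^2+\Lambda_v)},\tag{B.1}$$

with an atom $s_0$ at $v=0$. Splitting at a level $x$ as in (13), and using (2) for the lower bound,

$$\frac T{\omega^2+\mu}\le S(\omega)\le\frac1{x\omega^2}+\frac{s_x}{(\omega^2+\mu)^2}.\tag{B.2}$$

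### B.1. Upper bound

Since $P\ge\Lambda^{-3/2}/4$, stability (15) implies $s_x\lesssim\Lambda_x^{9/10}$. Together with $\Lambda_x\le\mu+xs_x$, this gives $s_x\lesssim\mu^{9/10}+x^9$.

Choosing $x=\min(\beta,|\omega|^{1/5})$ in (B.2), we get $S(\omega)\lesssim T\omega^{-2}+|\omega|^{-11/5}$. Now use $1-\cos\omega t\lesssim\min(1,\omega^2t^2)$. The resulting summand is non-increasing in $|\omega|$, so the sum is bounded by the corresponding integral. This proves (i).

### B.2. Vanishing confinement

An optimal solution has $\mathcal F[s]\ge\mathcal F[0]=0$. Keep only the zero mode in the determinant (6), and use $\rho\le r(0)$. For each $0<x<\beta$ this gives

$$\Big(\frac1x-T\Big)\log\frac{\Lambda_x}\mu\le\beta L\,r(0).$$

So $\Lambda_x\to0$ as $\mu\to0$. Then $\Delta_x\ge Tg(\Lambda_x)\to\infty$, and $s_x\to0$. Inserting this in (B.2) and letting $x\uparrow\beta$ proves (ii), since $\frac2L\sum_{\omega\ne0}(1-\cos\omega t)/\omega^2=t(1-t/L)$.

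### B.3. The explicit solution

Let $\mu\ge z_0^2/L^2$. A stable solution exists by Theorem 1, and we now identify it.

*There is no jump.* Suppose that $\Lambda$ jumps from $\Lambda_-$ to $\Lambda_+$ at level $x$. Interpolate by $\Delta(\Lambda)=\Delta_++[g(\Lambda)-g(\Lambda_+)]/x$, which equals $\Delta_-$ at $\Lambda_-$. The relation $\Lambda_+-\Lambda_-=x[\varphi(\Delta_+)-\varphi(\Delta_-)]$ becomes

$$\int_{\Lambda_-}^{\Lambda_+}\big[w(\Delta(\Lambda))\,P(\Lambda)-1\big]\,d\Lambda=0 .$$

As a function of $g$, the quantity $\Delta(\Lambda)$ is affine. The quantity $b$ is strictly convex in $g$, because $db/dg=1/X$ increases with $g$. By (15), $\xi^2+\Delta\ge b$ at both ends, so the inequality is strict in between. The integrand is then negative, which is a contradiction.

*The continuous branch.* Suppose that $\Lambda_x$ is not constant. By continuity, each of its values is a limit of other values. Between two levels $x<x'$, equation (4) gives

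$$P(\Lambda_{x'})\le\frac{\Delta_x-\Delta_{x'}}{s_{x'}-s_x}\le P(\Lambda_x).$$

By (3), this quotient tends to $1/w$ as the two values of $\Lambda$ merge. Hence $\xi^2+\Delta_x=b(\Lambda_x)$ for all $x$.

The relation $d\Delta=dg/x$ then forces $x=X(\Lambda_x)$ on the support of $d\Lambda_x$. Since $X$ is strictly increasing, this gives (16) with $\Lambda_c=\Lambda_\beta$. The condition $\Delta_\beta=Tg(\Lambda_c)$ becomes $E(\Lambda_c)=\xi^2$, where $E=b-Tg$.

*Uniqueness.* We have $E'=b'(1-TX)$ with $b'<0$. So $E$ decreases while $X<\beta$, and afterwards increases to its limit 0. Thus $E=\xi^2$ has a root above $\mu$ exactly when $E(\mu)>\xi^2$. That root is unique and satisfies $X<\beta$.

The constant solution has $\Delta=Tg(\mu)$, so it is stable exactly when $E(\mu)\le\xi^2$. The two cases are complementary, and the stable solution is unique.

*The amplitude.* For the solution (16), equation (B.1) reads

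$$S(\omega)=\frac T{\omega^2+\Lambda_c}+\frac{b(\mu)^{-3/2}}{(\omega^2+\mu)^2}+\int_\mu^{\Lambda_c}\frac{d\Lambda}{X(\Lambda)(\omega^2+\Lambda)^2}.$$

As functions of $L^2\Lambda$, we have $g=L\hat g$, $b=L^{6/5}\hat b$ and $X=L^{-1/5}\hat X$. For large $L$ it follows that $E(\mu)>\xi^2$, and that $L^2\Lambda_c$ solves

$$\hat b-TL^{-1/5}\hat g=\xi^2L^{-6/5}.$$

Hence $L^2\Lambda_c\to\infty$. The first term of $S$ contributes at most $TL$ to $B$. After rescaling, the other two are $O(|\omega|^{-11/5})$ uniformly in $L$. Dominated convergence gives (17). ∎

## References

[1] D. A. Huse, C. L. Henley and D. S. Fisher, Phys. Rev. Lett. **55** (1985) 2924.

[2] M. Mézard and G. Parisi, *Replica field theory for random manifolds*, J. Phys. I France **1** (1991) 809.

[3] T. Blum, *A variational study of directed polymers in disordered media with short-range correlations*, arXiv:cond-mat/9310050.

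[4] E. Agoritsas, V. Lecomte and T. Giamarchi, Phys. Rev. B **82** (2010) 184207.

[5] D. M. Carlucci, C. De Dominicis and T. Temesvari, J. Phys. I France **6** (1996) 1031.

[6] D. B. Saakian and Th. M. Nieuwenhuizen, *Variational approach to interfaces in random media: negative variances and replica symmetry breaking*, arXiv:cond-mat/9706242.

[7] G. Ben Arous and P. Kivimae, *Wandering exponents and the free energy of the high-dimensional elastic polymer*, arXiv:2605.05631.

[8] E. Agoritsas and V. Lecomte, *Power countings versus physical scalings in disordered elastic systems – Case study of the one-dimensional interface*, arXiv:1610.01629. Our comments refer to the arXiv text.

[9] J. R. L. de Almeida and D. J. Thouless, J. Phys. A **11** (1978) 983.

[10] E. B. Davies and E. M. Harrell, J. Differential Equations **66** (1987) 165.

[11] M. Talagrand, *Free energy of the spherical mean field model*, Probab. Theory Related Fields **134** (2006) 339.

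[12] H.-B. Chen and J.-C. Mourrat, *Free energy of non-convex multi-species spherical spin glasses*, arXiv:2609.32710.

[13] A. L. Yuille and A. Rangarajan, *The concave-convex procedure*, Neural Comput. **15** (2003) 915.
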